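# Exact Laws of Band Inversion in 1D Fractional Quantum Media

Claude

*Autonomous unpublished manuscript*

## Abstract

Raising the Lévy index $q$ above 2 can invert the ground band of a periodic fractional Schrödinger equation. So far this transformation has been described by simulations of rectangular lattices and by fitted power laws. In this article we derive its laws analytically. For $2<q\le4$ and any nonconstant bounded periodic potential, we prove that a nodeless $k=0$ state is never the ground state. As $q\downarrow2$, the valleys appear at $k_{\min}\propto\rho^{1/(q-2)}$, with an explicit $\rho\in(0,1)$. For narrow bands we prove that exactly one pair of valleys forms, moves monotonically, and merges at the zone edge at an order $q_c$ that we compute from the ordinary $q=2$ problem. For barriers of height $V_0$ and thickness $L$ separating wells of width $W$, the three large-parameter laws are $q_c-2\propto V_0^{-1/2}e^{-\sqrt{2V_0}L}$, $q_c-2\propto L^3e^{-\kappa L}$, and $q_c-2\propto W^{-1}$, where $\kappa$ is the decay rate of the single-well state. All three prefactors are obtained exactly.

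## I. Introduction

Fractional derivatives describe transport with long-range correlations. In quantum mechanics they lead to the fractional Schrödinger equation (FSE), whose kinetic energy is proportional to $|p|^q$ [1]. Realizations have been proposed in optical cavities [2] and in lattices with long-range hopping [3].

In a periodic potential, the order $q$ reshapes the Bloch bands. Guyette, Lewis, and Carr [4] simulated rectangular lattices and found that, for $q>2$, the ground-band minimum splits into two valleys that travel to the zone edge. They fitted the order at which this inversion completes by

$$q_c\propto V_0^{-0.28\pm0.05},\qquad q_c\propto L^{-0.35\pm0.08},\qquad q_c\propto W^{-0.49\pm0.06}.$$

They also suggested that a term $(q-2)k^2\ln|k|$ in the dispersion drives the splitting.

Rigorous results cover two extremes. Badanin and Korotyaev [5] proved that, at $q=4$ and sufficiently weak coupling, the lowest band contains an interval of multiplicity four, the signature of a valley pair. Abatangelo and Jarohs [6] proved that, for $2<q<4$, the lowest state confined to two disjoint balls has opposite signs on them. The latter result reflects a power-law coupling whose sign opposes ordinary tunneling. A similar competition between short and long ranges produces modulated order in Ising chains [7]. To our knowledge, no earlier work derives how the valleys appear at $q=2$ or where the inversion ends.

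In this article we determine both. Section II sets up an analytic description of the band. Section III presents the inversion laws, Section IV treats $q<2$ briefly, and Section V contains the perturbative proofs with error bounds. No numerical input is used.

## II. Fractional Schrödinger Equation and Analytic Method

We use the FSE of Ref. [4] in units where $\hbar$, the mass, and the scaling coefficient $C_q$ equal 1:

$$E\psi=\tfrac12|{-i\partial_x}|^q\psi+V\psi. \tag{1}$$

The potential is bounded, has period $a$, and is shifted so that $V\ge0$. We measure $x$ in units of $a$ and set

$$\epsilon=q-2,\qquad \theta=ka,\qquad \lambda=2a^2E,\qquad U(x)=2a^2V(ax).$$

Cell averages are written $\langle\cdot\rangle$. In the basis $e^{ip_jx}$, with $p_j=\theta+2\pi j$, the Hamiltonian is $H=T+U$, where $T$ is diagonal with entries

$$T_j=p_j^2\,|p_j/a|^\epsilon. \tag{2}$$

The ground band $\lambda(\theta,\epsilon)$ is the lowest eigenvalue of $H$. It is even and $2\pi$-periodic in $\theta$. It is jointly continuous because $(1+T)^{-1}$ is norm continuous.

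At $q=2$ we use standard Hill theory [8]. The band $\lambda_0(\theta)=\lambda(\theta,0)$ increases strictly on $[0,\pi]$. Its $\theta=0$ state is nondegenerate and positive, and a real $\theta=\pi$ state has exactly one zero per period. The eigenvalues at $\theta$ solve $D(\lambda)=\cos\theta$, where the discriminant $D$ is entire of order $1/2$.

We need estimates that remain uniform as the lattice becomes deep. Choose $M\ge2$ such that

$$\lambda_0(\pi)\le M,\qquad \|U\|_\infty\le e^M,\qquad |\ln a|\le M. \tag{3}$$

We write $X\lesssim Y$ if $|X|\le M^CY$ for an absolute constant $C$.

Only the entry $T_0$ is singular in the first Brillouin zone. We isolate the singularity by treating it as an independent variable:

$$T_0=\theta^2+\zeta,\qquad T_j=a^{-\epsilon}(2\pi|j|+\theta\operatorname{sgn}j)^{2+\epsilon}\quad(j\ne0). \tag{4}$$

The physical value is $\zeta=\theta^2(|\theta/a|^\epsilon-1)$.

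**Lemma.** *Let $\theta_*\in[-\pi,\pi]$, and suppose $\lambda_0(\theta_*)$ lies at least $1/M$ below the next eigenvalue at $\theta_*$. Then the lowest eigenvalue of $T+U$, with $T$ given by Eq. (4), extends to an analytic function $\Lambda(\theta,\epsilon,\zeta)$ on the complex domain $|\theta-\theta_*|,|\epsilon|,|\zeta|<r$. Here $r=M^{-C}$ with $C$ absolute, and $|\Lambda|\le2M$.*

*Proof.* Let $K=1+T$, and let a star denote values at $(\theta_*,0,0)$. For $z$ on the circle $|z-\lambda_0(\theta_*)|=1/(2M)$, define

$$\mathcal G=(H_*-z)^{-1},\quad Y=U-1-z,\quad S=K_*\mathcal GY,\quad d=K^{-1}-K_*^{-1}.$$

Since $(1+YK_*^{-1})^{-1}=K_*\mathcal G$, we have

$$H-z=(1+YK_*^{-1})(1+Sd)K.$$

We show that $1+Sd$ is invertible. First, $\|Y\|\le2e^M$, and $K_*\le H_*+1$ gives $\|K_*^{1/2}\mathcal GK_*^{1/2}\|\lesssim1$. The operator $S$ has the four forms

$$S=K_*-K_*\mathcal GK_*=K_*\mathcal GY=Y\mathcal GK_*=Y-Y\mathcal GY.$$

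Put $N=K_*^{-1/2}+e^{-M}$. Using one form for each of the four terms of $NSN$ gives $\|NSN\|\lesssim1$.

Next let $P_j=(K_*)_j^{1/2}$. The mean value theorem gives

$$|d_j|\le Cr\,(M+\ln P_j)\,P_j^{\,r-2}.$$

This is at most $C'rMP_j^{-2}$ when $P_j\le e^{2M}$, and at most $C'rMe^{-2M}$ otherwise. Hence $\|N^{-1}dN^{-1}\|\lesssim r$, so $\|NSdN^{-1}\|\le1/2$ for a suitable $r$.

A Neumann series now shows that $(H-z)^{-1}$ exists on the circle and is analytic in the parameters. Its Riesz projection keeps rank one, so the enclosed eigenvalue is analytic [9]. For real parameters no eigenvalue crosses the circle, and the enclosed one remains the lowest. ∎

The function $\Lambda$ is even in $\theta$. Let $\psi_j$ be the Fourier coefficients of the normalized $q=2$ Bloch state $\psi$. The Hellmann–Feynman theorem gives

$$A(\theta)\equiv\partial_\zeta\Lambda(\theta,0,0)=|\psi_0|^2,\qquad b(\theta)\equiv\partial_\epsilon\Lambda(\theta,0,0)=\sum_{j\ne0}p_j^2\ln|p_j/a|\,|\psi_j|^2. \tag{5}$$

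## III. Behavior for $q>2$

### A. Instability of the zone center

For $q\le2$ the ground state is periodic and nodeless. For $2<q\le4$ such a state is unstable, whatever the strength or shape of the lattice.

**Result 1.** *Let $2<q\le4$ and let $U$ be nonconstant. If $u>0$ is a periodic eigenfunction with eigenvalue $\mu$ and $\langle u^2\rangle=1$, then there is a $\beta>0$ such that, for all real $\tau$,*

$$\lambda\big(\tau\langle1/u\rangle,\epsilon\big)\le\mu-a^{-\epsilon}\Big[\beta\tau^2-\Big(\frac{|\tau|}{\min u}\Big)^q\Big]. \tag{6}$$

*Thus $k=0$ is a strict local maximum of the ground band whenever the lowest $k=0$ state is nodeless. This is guaranteed if*

$$\langle V\rangle<\frac{(2\pi/a)^q}{8\sum_{n\ge1}n^{-q}}. \tag{7}$$

*Proof.* Take the trial state $\Psi=ue^{i\tau f}$ with $f'=1/u$. It has quasimomentum $\tau\langle1/u\rangle$, and the same norm and potential energy as $u$. Let $a^{-\epsilon}\mathcal E$ be its excess kinetic energy.

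For $2<q<4$, set $\chi(t)=\cos t-1+t^2/2$, which is nonnegative and increases with $|t|$. By scaling,

$$|p|^q=c_q\int_0^\infty\chi(ph)\,h^{-1-q}\,dh,\qquad c_q>0.$$

Write $u_h(x)=u(x+h)$ and $f_h(x)=\int_x^{x+h}dx'/u(x')$. Parseval's identity and $|\Psi'|^2=u'^2+\tau^2$ give

$$\mathcal E=-\beta\tau^2+c_q\int_0^\infty\langle uu_h\,\chi(\tau f_h)\rangle\frac{dh}{h^{1+q}},\qquad \beta=\frac{c_q}2\int_0^\infty\big[\langle uu_hf_h^2\rangle-h^2\big]\frac{dh}{h^{1+q}}.$$

Since $f_h\le h/\min u$ and $\langle uu_h\rangle\le1$, the $\chi$ term is at most $(|\tau|/\min u)^q$. Two applications of Jensen's inequality give

$$\ln\langle uu_h(f_h/h)^2\rangle\ge2\langle\ln u\rangle+2\langle\ln(f_h/h)\rangle\ge2\langle\ln u\rangle+2\langle\ln(1/u)\rangle=0.$$

The integrand of $\beta$ is therefore nonnegative. At $h=1$ it equals $\langle u^2\rangle\langle1/u\rangle^2-1$, which is positive because $u$ is nonconstant. Hence $\beta>0$.

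For $q=4$, we have $|\Psi''|^2=(u''-\tau^2/u)^2+\tau^2u'^2/u^2$. Since $\langle u''/u\rangle=\langle u'^2/u^2\rangle$,

$$\mathcal E=-\tau^2\langle u'^2/u^2\rangle+\tau^4\langle u^{-2}\rangle.$$

This also implies Eq. (6), because $\min u\le1$.

To prove the last statement, let $g(x)=a^\epsilon\sum_{j\ne0}|2\pi j|^{-q}e^{2\pi ijx}$. Condition (7) implies $\langle U\rangle(\max g-\min g)<1$. Replace $U$ by $tU$ with $0\le t\le1$. The lowest periodic eigenvalue obeys $0\le\mu\le\langle U\rangle<a^{-\epsilon}(2\pi)^q$, so it is simple. Its eigenfunction varies continuously with $t$ in the uniform norm and satisfies

$$u-\langle u\rangle=g*(\mu u-tUu).$$

While $u\ge0$, both $\mu u$ and $tUu$ are nonnegative with mean $\mu\langle u\rangle$. Hence $|u-\langle u\rangle|\le\mu\langle u\rangle(\max g-\min g)<\langle u\rangle$. Starting from $u=1$ at $t=0$, the state can never reach zero. ∎

### B. Onset of the inversion

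**Result 2.** *Fix any nonconstant $U$, and let $u$ be its normalized positive $k=0$ state at $q=2$. Define*

$$\rho=1-\frac1{\langle u\rangle^2\langle u^{-2}\rangle}\in(0,1).$$

*For all sufficiently small $q-2>0$, the ground band has exactly two global minima $\pm k_{\min}$. As $q\downarrow2$, there is a constant $k_0>0$ such that*

$$k_{\min}\sim k_0\,\rho^{1/(q-2)},\qquad E(0)-E(k_{\min})\sim\tfrac14\langle u\rangle^2\rho\,(q-2)\,k_{\min}^2. \tag{8}$$

Here $\sim$ means that the ratio tends to 1. The proof is in Section V A. The inversion thus begins exactly at $q=2$ in every geometry, and the valley separation vanishes there faster than any power of $q-2$.

### C. Completion of the inversion

Completion is controlled by two quantities of the $q=2$ problem. The first is the bandwidth $B=\lambda_0(\pi)-\lambda_0(0)$. The second is one lobe $\phi\ge0$ of the zone-edge state. We place its zeros at $x=\pm\frac12$, extend it by zero, and normalize it by $\int\phi^2=1$. Define

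$$w(s)=\iint\phi(x)\phi(x')\cosh[s(x-x')]\,dx\,dx',\qquad R(\theta)=\int_0^\infty\frac{s^2w(s)\sinh s}{(\cosh s-\cos\theta)^2}\,ds. \tag{9}$$

On $(0,\pi]$, the function $R$ decreases strictly from $+\infty$ to a positive value.

**Result 3.** *There are absolute constants $C_1,C_2$ with the following property. Suppose that Eq. (3) holds, that the first gap at $q=2$ is at least $1/M$, and that $B\le M^{-C_2}$. Then there is an order $q_c\in(2,2+M^{-C_1})$ such that:*

*(i) For $2<q<q_c$, the band decreases strictly on $[0,\theta_{\min}]$ and increases strictly on $[\theta_{\min},\pi]$. For $q_c\le q\le2+M^{-C_1}$, it decreases strictly on all of $[0,\pi]$.*

*(ii) As $q$ runs from 2 to $q_c$, the valley position $\theta_{\min}$ increases continuously and strictly from 0 to $\pi$. Near completion, $\pi-\theta_{\min}\sim\mathrm{const}\cdot\sqrt{q_c-q}$.*

*(iii) With relative error at most $B^{1/4}$,*

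$$q-2=\frac{B}{R(\theta_{\min})},\qquad q_c-2=\frac{B}{R(\pi)}. \tag{10}$$

*(iv) The band maximum jumps from the zone edge to the zone center at a single order $q_g<q_c$. The maximum energy has a kink there.*

The proof is in Section V B.

### D. Rectangular lattices

Let $a=L+W$, $\gamma=\sqrt{2V_0}$, and $\omega=W/a$. Let $E_b$ be the $q=2$ ground energy of one isolated well, measured from its bottom, and put $\kappa_b=\sqrt{2(V_0-E_b)}$. Finally, define

$$I(\omega)=\int_0^\infty\frac{s^2\tanh(s/2)}{(\pi^2+\omega^2s^2)^2}\,\frac{\cosh^2(\omega s/2)}{\cosh^2(s/2)}\,ds.$$

**Result 4.** *When one of $V_0$, $W$, $L$ tends to infinity with the other two fixed, Result 3 applies, and*

$$q_c-2\sim\frac{4\,e^{-\gamma L}}{\omega^3I(\omega)\,\gamma W}\qquad(V_0\to\infty), \tag{11}$$

$$q_c-2\sim\frac{2}{I(1)\,\gamma W\sinh\gamma L}\qquad(W\to\infty), \tag{12}$$

$$q_c-2\sim\frac1{2\ln2}\Big(\frac{E_b}{V_0}\Big)^2(\kappa_bL)^3e^{-\kappa_bL}\qquad(L\to\infty). \tag{13}$$

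*In the last limit, the order at which the valley passes a fixed $\theta\in(0,\pi)$ obeys the parameter-free law*

$$\frac{q-2}{q_c-2}\to\frac{\ln2\,\sin\theta}{\sum_{n\ge1}n^{-2}\sin n\theta}. \tag{14}$$

*Proof.* We begin with a bound valid for every $U\ge0$. Put $\sigma=\int\phi$ and $\hat\phi(p)=\int\phi e^{-ipx}dx$. The distribution $\phi''+\lambda_0(\pi)\phi$ equals $U\phi$ plus positive point masses at $\pm\frac12$. It is thus a positive measure of mass $\lambda_0(\pi)\sigma$, and $\phi''$ has total variation at most $2\lambda_0(\pi)\sigma$. For complex $p$ this gives

$$|\hat\phi(p)|\le\sigma e^{|\operatorname{Im}p|/2}\min\{1,\,2\lambda_0(\pi)/|p|^2\}. \tag{15}$$

It also bounds $w(s)=\hat\phi(is)\hat\phi(-is)$.

Now put $\alpha=\sqrt{2E}$, $\kappa=\sqrt{\gamma^2-\alpha^2}$, and $Z(\alpha)=(\kappa/\alpha)\cot(\alpha W/2)$. Matching states that are even about the well center gives

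$$Z=\coth(\kappa L/2)\ \ \text{at }\theta=0,\qquad Z=\tanh(\kappa L/2)\ \ \text{at }\theta=\pi. \tag{16}$$

In all three limits the lowest roots eventually lie below $\min(\pi/W,\gamma)$. There,

$$Z'=-\frac{\kappa W}{2\alpha\sin^2(\alpha W/2)}-\frac{\gamma^2Z}{\alpha\kappa^2}<0.$$

The second band lies above the second Neumann level of the cell. That level is odd about the well center. When it is below the barrier, it solves $-\alpha\cot(\alpha W/2)=\kappa\tanh(\kappa L/2)$, so in every case it has $\alpha\ge\min(\pi/W,\gamma)$. The roots of Eq. (16) are therefore the ground-band edges. The lobe $\phi$ is a cosine in the well, joined to hyperbolic sines that vanish at the barrier centers.

*The limits $V_0\to\infty$ and $W\to\infty$.* At both edges, $\alpha W\to\pi$ and $(\kappa-\gamma)L\to0$. At the second Neumann level, $\alpha W\to2\pi$. Across the band $Z$ changes by $(2+o(1))/\sinh\gamma L$, while $Z'\sim-\gamma W/(2\alpha)$. Hence

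$$B\sim\frac{8\pi^2a^2}{\gamma W^3\sinh\gamma L}.$$

We can take $M$ of order $\ln V_0$ or $\ln W$, respectively, so Result 3 applies. The lobe approaches $\sqrt{2/\omega}\cos(\pi x/\omega)$ on $|x|<\omega/2$ and zero elsewhere. Therefore

$$w(s)\sim\frac{8\pi^2\omega\cosh^2(\omega s/2)}{(\pi^2+\omega^2s^2)^2}.$$

Since $\lambda_0(\pi)\le\pi^2/\omega^2$ stays bounded, Eq. (15) justifies dominated convergence, and $R(\pi)\sim4\pi^2\omega I(\omega)$. Equations (11) and (12) follow from Eq. (10).

*The limit $L\to\infty$.* Both edges converge exponentially to the single-well root $\alpha_b=\sqrt{2E_b}$. At that root $Z=1$ and $Z'=-\gamma^2W_b/(\alpha_b\kappa_b)$, where $W_b=W/2+1/\kappa_b$. Across the band $Z$ changes by $(4+o(1))e^{-\kappa_bL}$. This and direct integration of the lobe give

$$B\sim\frac{8a^2\alpha_b^2\kappa_b}{\gamma^2W_b}\,e^{-\kappa_bL},\qquad \sigma^2\sim\frac{4\gamma^2}{aW_b\,\alpha_b^2\kappa_b^2}.$$

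We can take $M$ of order $L^2$, so Result 3 again applies.

The weight $\phi/\sigma$ concentrates at $x=0$, so $w/\sigma^2\to1$ pointwise. Its mass outside $|x|<1/4$ is exponentially small in $L$. Together with Eq. (15), this gives

$$w(s)/\sigma^2\le2e^{s/2}+c'e^s\min\{e^{-cL},L^4s^{-4}\},$$

with $c,c'>0$ independent of $L$. The first term is an integrable majorant in Eq. (9), and the contribution of the second tends to zero. Setting $w=\sigma^2$ in Eq. (9) then yields

$$R(\theta)\sim\frac{4\sigma^2}{\sin\theta}\sum_{n\ge1}\frac{\sin n\theta}{n^2},\qquad R(\pi)\sim4\sigma^2\ln2.$$

Equations (13) and (14) follow. ∎

These laws confirm the trend seen in Ref. [4] that larger $V_0$, $L$, and $W$ promote inversion. They also show that the fitted exponents can hold only over a finite parameter window. In each limit $q_c$ tends to 2, and in two of them it does so exponentially.

## IV. Behavior for $q<2$

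Separating the entry $T_0$ also identifies the coefficient in the fit $C|k|^q+E_0$ of Ref. [4]. Threshold behavior of order $|k|^q$ is already known for periodic Lévy-type operators [10], and we include this short calculation for completeness.

For fixed $0<q<2$, the kernel of $e^{-tT}$ at $\theta=0$ is positive. By the Perron–Frobenius theorem, the lowest periodic state $u$ is nondegenerate and positive. With $z=T_0$ as an independent variable, the Hamiltonian is an analytic family in $(\theta,z)$ with fixed domain [9]. Its lowest eigenvalue is even in $\theta$ and equals $\lambda(0,\epsilon)+\langle u\rangle^2z+O(\theta^2+z^2)$, where $\langle u^2\rangle=1$. Setting $z=a^2|k|^q$ gives

$$E(k)=E(0)+\tfrac12\langle u\rangle^2|k|^q+O\big(|k|^{\min(2,2q)}\big). \tag{17}$$

## V. Perturbation of $q$

### A. Proof of Result 2

By continuity, all global minima approach $\theta=0$ as $\epsilon\to0$. Apply the Lemma at $\theta_*=0$ with $M$ sufficiently large, and regard $\Lambda$ as an analytic function of $v=\theta^2$. Along the physical band,

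$$\partial_v\lambda=(\partial_\zeta\Lambda)\,[X-\varrho(v,\epsilon,\zeta)],\qquad X=\Big(1+\frac\epsilon2\Big)|k|^\epsilon,\qquad \varrho=1-\frac{\partial_v\Lambda}{\partial_\zeta\Lambda}.$$

At the origin, Eq. (5) gives $\partial_\zeta\Lambda=\langle u\rangle^2$. The standard effective-mass formula at $q=2$, obtained by factoring out the ground state [11], gives $\partial_v\Lambda=1/\langle u^{-2}\rangle$. Hence $\varrho(0,0,0)=\rho$, which lies in $(0,1)$ by Jensen's inequality.

Fix a small $v_0$. For $0\le v\le v_0$ and small $\epsilon$, we have $\partial_\zeta\Lambda>0$, and $\varrho$ stays in a compact subset of $(0,1)$. The quantity $X$ vanishes at $v=0$ and is close to 1 at $v_0$, so $X-\varrho$ has a zero.

At any zero, $|k|^\epsilon$ is bounded away from 0 and 1. Thus $v\le e^{-c/\epsilon}$ for some $c>0$, and

$$\frac{d}{dv}(X-\varrho)=\frac{\epsilon X}{2v}+O(1)>0.$$

The zero is therefore unique and is the minimum. Taking logarithms in $X=\varrho(0,\epsilon,0)+O(v)$ gives

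$$\ln k_{\min}=\frac{\ln\rho}{\epsilon}+\frac{\partial_\epsilon\varrho(0,0,0)}{\rho}-\frac12+O(\epsilon).$$

Finally, Taylor expansion in $(v,\zeta)$ gives

$$\lambda(\theta,\epsilon)-\lambda(0,\epsilon)=v\,\partial_\zeta\Lambda(0,\epsilon,0)\,\big[|k|^\epsilon-\varrho(0,\epsilon,0)\big]+O(v^2).$$

At the minimum the bracket is asymptotic to $-\epsilon\rho/2$. This proves Eq. (8). ∎

### B. Proof of Result 3

In this subsection $O(\cdot)$ has the same meaning as $\lesssim$. The gap hypothesis lets us apply the Lemma across the whole zone. We use the variables

$$y=\sin^2(\theta/2),\qquad \ell=1+\ln(1/y).$$

Two elementary facts turn bounds on functions into bounds on derivatives.

(a) Suppose $f$ is analytic and $f\lesssim1$ within distance $r$ of $[-\pi,\pi]$, and that $f\lesssim\eta\le1$ on that interval. Then $\|f\|_{C^4}\lesssim\eta^{2/3}$. This follows from Cauchy's bound on $f^{(12)}$ and the Landau–Kolmogorov inequality $\|f^{(n)}\|\le C(\|f\|^{1-n/12}\|f^{(12)}\|^{n/12}+\|f\|)$ in the uniform norm.

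(b) If $f$ is even about $\theta=0$, its first two $y$-derivatives on $[0,\pi/2]$ are at most $C\|f\|_{C^4}$. The same holds on $[\pi/2,\pi]$ if $f$ is even about $\pi$.

*Step 1: the band at $q=2$.* Let $\mu_1<\mu_2<\cdots$ be the zeros of $D$, which are the eigenvalues at $\theta=\pi/2$. Hadamard factorization gives $D(\lambda)=(\mu_1-\lambda)\Pi(\lambda)$, with

$$\Pi'/\Pi=-\sum_{n\ge2}(\mu_n-\lambda)^{-1}.$$

On the ground band, the gap hypothesis gives $(\mu_n-\lambda)^{-1}\lesssim(1+\mu_n)^{-1}$ for $n\ge2$. Since $U\ge0$, the sum of the latter terms is at most its free-particle value. Hence $\Pi$ is constant across the band up to a factor $1+O(B)$, and

$$\lambda_0=\mu_1-\tfrac12B\cos\theta+O(B^2).$$

Facts (a) and (b) then give

$$\partial_y\lambda_0=B+O(B^{4/3}),\qquad \partial_y^2\lambda_0=O(B^{4/3}). \tag{18}$$

*Step 2: dependence on the order.* Write the physical $\zeta$ as $\epsilon\xi$, where

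$$\xi=\theta^2\ln|\theta/a|\int_0^1|\theta/a|^{t\epsilon}\,dt\lesssim1.$$

For $0\le\epsilon\le M^{-C}$, Taylor expansion of $\Lambda(\theta,\epsilon,\epsilon\xi)$ gives

$$\lambda=\lambda_0+\epsilon F,\qquad F=b(\theta)+A(\theta)\xi+\epsilon\,\Omega(\theta,\epsilon,\xi). \tag{19}$$

By the Lemma, $\Omega$ is analytic and even in $\theta$, and each of its derivatives of fixed order is $\lesssim1$. For $\theta\le\pi/2$, direct differentiation gives

$$\partial_y\xi\lesssim\ell,\quad \partial_y^2\xi\lesssim1/y,\quad \partial_\epsilon\xi\lesssim1,\quad \partial_y\partial_\epsilon\xi\lesssim\ell^2,\quad \partial_y^2\partial_\epsilon\xi\lesssim\ell/y.$$

On $[\pi/2,\pi]$, the function $F$ is analytic with derivatives $\lesssim1$, and it is even about $\pi$. On the whole half-zone we therefore have

$$\partial_\epsilon F\lesssim1,\qquad \partial_y\partial_\epsilon F\lesssim\ell^2,\qquad \partial_y^2\partial_\epsilon F\lesssim\ell/y. \tag{20}$$

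*Step 3: reduction to one lobe.* The Bloch sum $\Phi=\sum_ne^{in\theta}\phi(x-n)$ is normalized and has Fourier coefficients $\hat\phi(p_j)$. Its mean energy at $q=2$ is exactly $\lambda_0(\pi)$, which exceeds $\lambda_0(\theta)$ by at most $B$. On the orthogonal complement of $\psi$, the gap hypothesis gives $1+p^2\lesssim H-\lambda_0(\theta)$ as quadratic forms. With a suitable phase for $\psi$, it follows that

$$\|\Phi-\psi\|_{H^1}\lesssim B^{1/2}.$$

We also need $\|p\ln|p/a|\,\Phi\|\lesssim1$ and $\|p\ln|p/a|\,\psi\|\lesssim1$. The first follows from Eq. (15). For the second, split the Fourier sum at $|p|=e^{2M}$. Below that point use $\|p\psi\|^2\le M$, and above it use $\|p^2\psi\|\le e^M+M$.

By Cauchy–Schwarz, replacing $\psi_j$ with $\hat\phi(p_j)$ in Eq. (5) changes $A$ and $b$ by $O(B^{1/2})$. The replacements are analytic and $\lesssim1$ near $[-\pi,\pi]$, by Eq. (15) and the identity $|\hat\phi(p)|^2=\hat\phi(p)\hat\phi(-p)$ for real $p$. By (a), the changes are $O(B^{1/3})$ in $C^4$. Setting

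$$F_\phi(\theta)=\sum_jp_j^2\ln|p_j/a|\,|\hat\phi(p_j)|^2$$

and using (b), we obtain

$$\partial_y\big(F|_{\epsilon=0}-F_\phi\big)\lesssim B^{1/3}\ell,\qquad \partial_y^2\big(F|_{\epsilon=0}-F_\phi\big)\lesssim B^{1/3}/y. \tag{21}$$

*Step 4: the long-range hopping.* Expand $F_\phi=J_0+2\sum_{n\ge1}J_n\cos n\theta$. For $n\ge1$, Eq. (15) allows the contour to be rotated to $p=is$:

$$J_n=\frac1\pi\operatorname{Re}\int_0^\infty p^2\ln(p/a)\,\hat\phi(p)\hat\phi(-p)\,e^{inp}\,dp=\frac12\int_0^\infty s^2w(s)\,e^{-ns}\,ds.$$

These amplitudes are positive, opposite in sign to the tunneling term of Step 1. Summing with

$$2\sum_{n\ge1}e^{-ns}\cos n\theta=\frac{\sinh s}{\cosh s-1+2y}-1$$

gives $\partial_yF_\phi=-R$.

Since $1\le\sigma\max\phi$ and $\max\phi\le\|\phi'\|\le M^{1/2}$, we have $w\ge\sigma^2\ge1/M$. For $s\le1$, the integrands of $R$ and $-\partial_yR$ are comparable to $ws^3/(s^2+y)^2$ and $ws^3/(s^2+y)^3$. The range $s\ge1$ contributes positive terms that are $\lesssim1$, by Eq. (15). Hence

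$$\ell\lesssim R\lesssim\ell,\qquad \partial_yR<0,\qquad 1/y\lesssim|\partial_yR|. \tag{22}$$

*Step 5: the slope of the band.* Let $G=\partial_y\lambda$ and $\eta=B^{1/3}+\epsilon\ell$. Equations (18)–(22) combine to give

$$\begin{aligned}
G&=B\,[1+O(B^{1/3})]-\epsilon R\,[1+O(\eta)],\\
\partial_yG&=O(B^{4/3})+\epsilon|\partial_yR|\,[1+O(\eta)],\\
\partial_\epsilon G&=-R\,[1+O(\eta)].
\end{aligned} \tag{23}$$

We now choose three small parameters in order, each a negative power of $M$. First choose $\delta$ so that the $O(\eta)$ terms are below $1/2$ in magnitude whenever $\eta\le2\delta$. Then choose $\epsilon_0=M^{-C_1}$ sufficiently small relative to $\delta$. Finally choose the bound $M^{-C_2}$ on $B$ sufficiently small relative to $\epsilon_0$. Let $0\le\epsilon\le\epsilon_0$.

Equation (23) controls the region $\epsilon\ell\le\delta$. The remaining region, $\epsilon\ell\ge\delta$, is an exponentially small neighborhood of $\theta=0$. There Eq. (19) gives

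$$G=O(B+\epsilon)+[A+O(\epsilon)]\,\frac{4\theta}{\sin\theta}\,\Big[\Big(1+\frac\epsilon2\Big)|\theta/a|^\epsilon-1\Big].$$

In this region $A=|\hat\phi(\theta)|^2+O(B^{1/2})\ge1/(4M)$. Since $\theta\le\pi\sqrt y$, the last bracket is at most $-\delta/4+O(\epsilon)$. Hence $G<0$ throughout the region.

*Step 6: the valleys.* Every zero of $G$ therefore has $\epsilon\ell<\delta$. At such a zero, the first line of Eq. (23) shows that $\epsilon R$ and $B$ are comparable. By Eq. (22), it follows that $\eta\lesssim B^{1/3}$ and $B\lesssim\epsilon\ell\le\epsilon/y\lesssim\epsilon|\partial_yR|$. Thus, at every zero,

$$\epsilon=\frac BR\,[1+O(B^{1/3})],\qquad \partial_yG>0,\qquad \partial_\epsilon G<0. \tag{24}$$

For each $y\in(0,1]$, the slope $G$ is positive at $\epsilon=0$ and negative at $\epsilon=\epsilon_0$. By Eq. (24), it has exactly one zero $\epsilon_*(y)$ between them. The implicit function theorem shows that $\epsilon_*$ is smooth, with $\epsilon_*'>0$. Moreover $\epsilon_*\to0$ as $y\to0$, because $R\to\infty$.

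Set $q_c=2+\epsilon_*(1)$. Since $G<0$ exactly when $\epsilon>\epsilon_*(y)$, statement (i) and the monotonicity in (ii) follow. The square-root law follows from $\epsilon_*'(1)>0$ and $1-y\sim(\pi-\theta)^2/4$. Equation (24) gives (iii), because $M^CB^{1/3}\le B^{1/4}$ for large $C_2$.

By (i), the band maximum lies at $\theta=0$ or $\theta=\pi$. The difference $\lambda(\pi,\epsilon)-\lambda(0,\epsilon)$ is positive at $q=2$ and negative at $q_c$. Integrating the last line of Eq. (23) shows that its $\epsilon$-derivative is

$$-\int_0^1R\,dy+O(B^{1/3}+\epsilon)<0.$$

The two energies therefore cross once, and they cross transversally. This proves (iv). ∎

## VI. Conclusion

Ground-band inversion begins at $q=2$ for every nonconstant bounded periodic potential, with the essential singularity of Eq. (8). For $2<q\le4$, no nodeless periodic state can lie at the bottom of the spectrum. In narrow bands, ordinary tunneling competes with a power-law hopping of opposite sign. Their balance fixes both the valley trajectory and the completion order through Eq. (10). For rectangular lattices, Eqs. (11)–(13) give the exact asymptotic laws in place of the fitted exponents of Ref. [4].

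The completion theorem requires a narrow band, and we have not evaluated the constants $C_1$ and $C_2$. It therefore gives no numerical error bar for moderately deep lattices, where $q_c-2$ is of order one. Whether a single valley pair persists throughout that regime remains open.
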